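\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The third-order Westervelt equation]{Global solvability for large data and exponential decay for the third-order Westervelt equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Westervelt equation, runaway solutions, maximal regularity, large data, exponential decay}

\begin{abstract}
We study the Westervelt equation in the form used in engineering, where losses are modelled by a third time derivative. Its Cauchy problem is ill-posed, and we replace the third initial condition by decay at infinity. In one and two space dimensions we prove that data of arbitrary size give rise to a global, exponentially decaying solution of optimal $L_p$-regularity. In three dimensions we obtain global weak solutions for data of arbitrary size. In every dimension, small data determine a unique solution. The proofs combine a factorization of the linear part with a priori estimates which reach the scaling-invariant norm in the plane.
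\end{abstract}

\maketitle

\section{Introduction and Notations}

This paper provides an existence theory for the Westervelt equation in the form in which it appears in the acoustics literature \cite{HB98}:
\begin{equation}\label{eq:pressure}
 u_{tt}-c^2\Delta u-\delta u_{ttt}=k(u^2)_{tt}.
\end{equation}
The unknown $u$ is the acoustic pressure. The constant $c>0$ is the speed of sound, $k>0$ measures the nonlinearity of the medium, and $\delta=b/c^2$, where $b>0$ is the diffusivity of sound. We write $u=\psi_t$ with a potential $\psi$, whose gradient is proportional to the particle velocity, and integrate once in time:
\begin{equation}\label{eq:third}
 \psi_{tt}-c^2\Delta\psi-\delta\psi_{ttt}=k(\psi_t^2)_t .
\end{equation}

Mathematical work under the name of Westervelt concerns a different equation, in which $\delta\psi_{ttt}$ has been replaced by $b\Delta\psi_t$:
\begin{equation}\label{eq:damped}
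 \psi_{tt}-c^2\Delta\psi-b\Delta\psi_t=k(\psi_t^2)_t .
\end{equation}
For \eqref{eq:damped} and its pressure form, global solutions were constructed by Kaltenbacher and Lasiecka \cite{KL09}, in optimal $L_p$-classes by Meyer and Wilke \cite{MW11}, and under weaker smallness conditions by Boudjeriou and Winkler \cite{BW26}. All these results concern small data, and \eqref{eq:damped} degenerates where $2k\psi_t=1$; see the survey \cite{Kal25}.

We know of no corresponding theory for \eqref{eq:third}. The obstacle is that its linear part has solutions $e^{\varrho_jt}e_j(x)$ with $\varrho_j\to+\infty$, so the problem with three initial values is ill-posed; compare \cite{KLM11}. Such runaway solutions are familiar from the Lorentz--Dirac equation. There Dirac \cite{Dir38} proposed to replace the initial acceleration by a condition at $t=\infty$; see also \cite{HS62,Spo00}. We adopt this prescription.

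Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary. Given a source $f$, an initial potential $\psi_0$ and an initial pressure $\psi_1$, we look for a real-valued function $\psi$ with
\begin{equation}\label{eq:P}
\left\{\begin{aligned}
 \psi_{tt}-c^2\Delta\psi-\delta\psi_{ttt}&=k(\psi_t^2)_t+f&&\text{in }\R_+\times\Omega,\\
 \psi&=0&&\text{on }\R_+\times\del\Omega,\\
 (\psi(0),\psi_t(0))&=(\psi_0,\psi_1)&&\text{in }\Omega,\\
 (\psi(t),\psi_t(t))&\to0&&\text{as }t\to\infty .
\end{aligned}\right.
\end{equation}
Let $\mu_1$ be the first Dirichlet eigenvalue of $-c^2\Delta$, let $\varrho_1$ be the positive root of $\delta\varrho^3-\varrho^2=\mu_1$, and put
\[
 \omega_0:=\tfrac12(\varrho_1-1/\delta)>0,\qquad Q:=1+3n/2 .
\]
The number $\omega_0$ is the decay rate of the slowest linear mode. Our main result requires no smallness.

\begin{thm}\label{thm:main}
Let $n\in\{1,2\}$, $p>2$ and $0<\omega<\omega_0$. Assume that
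\begin{equation}\label{eq:data}
\begin{gathered}
 e^{\omega t}f\in L_p(\R_+\times\Omega),\quad \psi_0\in W_p^{2-2/(3p)}(\Omega),\quad \psi_1\in W_p^{4/3-2/(3p)}(\Omega),\\
 \psi_0|_{\del\Omega}=\psi_1|_{\del\Omega}=0 .
\end{gathered}
\end{equation}
Then \eqref{eq:P} has a solution $\psi$ with
\begin{equation}\label{eq:class}
 e^{\omega t}\psi\in W^3_p(\R_+;L_p(\Omega))\cap L_p(\R_+;W^2_p(\Omega)).
\end{equation}
If $f=0$, then $\psi\in C^\infty((0,\infty)\times\overline\Omega)$, and each derivative of $\psi$ is $O(e^{-\omega t})$ as $t\to\infty$, uniformly on $\overline\Omega$.
\end{thm}

The conditions \eqref{eq:data} are also necessary for \eqref{eq:class}. The initial pressure may exceed the value $1/(2k)$ at which \eqref{eq:damped} degenerates.

To state the results in higher dimensions, we call $\psi\in W^2_2(\R_+;L_2(\Omega))$ a \emph{weak solution} of \eqref{eq:P} if $(\psi(0),\psi_t(0))=(\psi_0,\psi_1)$ and
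\begin{equation}\label{eq:weak}
 \int_0^\infty\!\!\int_\Omega\Big[(\delta\psi_{tt}-\psi_t+k\psi_t^2)\zeta_t-c^2\psi\Delta\zeta-f\zeta\Big]dx\,dt=0
\end{equation}
for all $\zeta\in C_c^\infty((0,\infty)\times\overline\Omega)$ that vanish on $\del\Omega$. For such a solution $\psi(t)$ and $\psi_t(t)$ tend to zero in $L_2(\Omega)$.

\begin{thm}\label{thm:general}
Let $n\in\mathbb N$, $p>\max\{2,Q/2\}$, $0<\omega<\omega_0$, and assume \eqref{eq:data}.
\begin{enumerate}
\item[(i)] If $n\le3$, then \eqref{eq:P} has a weak solution.
\item[(ii)] Every weak solution with $\psi_t\in L_Q(\R_+\times\Omega)$ is a solution in the class \eqref{eq:class}. If $f=0$, it is smooth and decays as in Theorem \ref{thm:main}.
\item[(iii)] If the data are small enough in the norms of \eqref{eq:data}, then \eqref{eq:P} has exactly one solution in the class \eqref{eq:class}. It depends analytically on the data.
\end{enumerate}
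\end{thm}

In (iii) uniqueness holds in the whole class \eqref{eq:class}, and not only among small solutions. The proof also bounds the error made in replacing \eqref{eq:third} by \eqref{eq:damped}; see \eqref{eq:compare}. Uniqueness for large data, and regularity of the large weak solutions for $n=3$, are not settled here.

The role of the dimension is explained by scaling. If the term $\psi_{tt}$ is dropped, \eqref{eq:third} is invariant under $\psi\mapsto\psi(\lambda t,\lambda^{3/2}x)$, and so is the $L_Q$-norm of $\psi_t$. The energy identity controls $\iint\psi_{tt}^2$, which is multiplied by $\lambda^{4-Q}$. Hence $n=2$ is critical and $n=3$ is supercritical. A further difficulty is that the energy contains the indefinite terms $\psi_t\psi_{tt}$ and $\psi_t^3$, so it gives no bound on spatial derivatives.

The closest earlier work that we know lies outside acoustics. If $t$ is read as a streamwise coordinate, then $\psi-t/(2k)$ solves the viscous transonic equation \cite{Sic63}. Boundary value problems for this equation and its relatives are studied in \cite{DL76,Gla10,Lar91a,Lar91b}, and testing with the streamwise derivative is a standard device for them. Linear odd-order problems with conditions at both ends are treated in \cite{Cat59} and, on the half-line in Hilbert spaces, in \cite{AM13}. We are not aware of a result in this literature that gives regularity and exponential decay on the half-line for data of arbitrary size.

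The paper has three further sections. In Section 2 we split the linear operator into a factor that is solved backward in time and two factors that are solved forward. This gives maximal $L_p$-regularity with two initial conditions.

In Section 3 we construct weak solutions. The data are removed with Hopf's logarithmic cut-off \cite{Hop41}, applied in time. Two nonlocal multipliers then supply the missing spatial estimates, and the second one yields $\psi_t\in L_4$ for $n\le2$. For small data we use the inverse function theorem in exponentially weighted spaces, in the way this is done for the strongly damped equation in \cite{MW11}.

Section 4 shows that $\psi_t\in L_Q$ implies both regularity and exponential decay. Here we carry out the splitting argument of Brezis--Kato \cite{BK79} and Gerhardt \cite{Ger79} in weighted spaces.

\subsection{Notations}
The symbol $L_p$ without a domain stands for $L_p(\R_+\times\Omega)$, with norm $\|\cdot\|_p$. The scalar product and norm of $L_2(\Omega)$ are $(\cdot|\cdot)$ and $|\cdot|_2$. A subscript $\omega$ on a function space indicates the weight $e^{\omega t}$; for example, $L_{p,\omega}=\{v:e^{\omega t}v\in L_p\}$.

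We write $A=-c^2\Delta$ with domain $\{v\in W^2_p(\Omega):v|_{\del\Omega}=0\}$. Its eigenvalues are $\mu_1\le\mu_2\le\dots$, with $L_2$-orthonormal eigenfunctions $e_j\in C^\infty(\overline\Omega)$. The numbers $v_j=(v|e_j)$ are called the components of $v$, and they determine $v\in L_p(\Omega)$. Finally,
\[
 \cL=-\delta\del_t^3+\del_t^2+A,\qquad \tr\psi=(\psi(0),\psi_t(0)).
\]

\section{Maximal $L_p$-regularity with two initial conditions}

In this section $1<p<\infty$ and all spaces are complex. Real data will give real solutions by uniqueness. We use three known facts.

First, $A$ has a bounded $H^\infty$-calculus of angle zero in $L_p(\Omega)$; see \cite{DR96}. The same is true for $A-\nu$ with $0<\nu<\mu_1$, since this operator is invertible and sectorial of angle zero and its resolvent differs from that of $A$ by $O(|z|^{-2})$. In particular, $X_m:=D(A^{m/3})$ embeds into $H_p^{2m/3}(\Omega)$.

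Second, let $B$ be an invertible operator in $L_p(\Omega)$ with a bounded $H^\infty$-calculus of angle less than $\pi/2$. Then $v\mapsto(v_t+Bv,v(0))$ is an isomorphism
\[
 W^1_p(\R_+;L_p(\Omega))\cap L_p(\R_+;D(B))\to L_p\times(L_p(\Omega),D(B))_{1-1/p,p},
\]
and $\del_t+B$ is an isomorphism between the corresponding spaces on the whole line; see \cite{DV87,PS16}.

Third, for $m=1,2,3$ and $0\le\theta\le1$ the mixed derivative theorem \cite{PS16} gives
\[
 \E^m_p:=W^m_p(\R_+;L_p(\Omega))\cap L_p(\R_+;X_m)\hookrightarrow H_p^{m\theta}\big(\R_+;D(A^{m(1-\theta)/3})\big).
\]
Thus $\del_t$ maps $\E^{m+1}_p$ into $\E^m_p$. The choice $\theta=1/Q$ gives $\E^m_p\hookrightarrow H_p^{m/Q}(\R_+;H_p^{mn/Q}(\Omega))$, and therefore
\begin{equation}\label{eq:emb}
 \E^1_r\hookrightarrow L_s\ \text{ if }0\le\tfrac1r-\tfrac1s\le\tfrac1Q,\ s<\infty;\qquad
 \E^m_p\hookrightarrow L_\infty\ \text{ if }mp>Q .
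\end{equation}
The map $\tr$ is bounded from $\E^3_p$ into
\[
 Y_p:=(X_2,X_3)_{1-1/p,p}\times(X_1,X_2)_{1-1/p,p}.
\]
For $p>2$, reiteration and \cite{Gri69} show that $Y_p$ is the space of pairs $(\psi_0,\psi_1)$ in \eqref{eq:data}.

We begin with the symbol of $\cL$. For $\mu>0$ let $\varrho=\varrho(\mu)>1/\delta$ be the positive root of $\delta\varrho^3-\varrho^2=\mu$. Put
\[
 \beta=\varrho-1/\delta,\qquad \lambda_\pm=\beta/2\pm i\sqrt{\beta(\varrho-\beta/4)} .
\]
Expanding the product, we find
\begin{equation}\label{eq:symbol}
 -\delta z^3+z^2+\mu=\delta(\varrho-z)(z+\lambda_+)(z+\lambda_-).
\end{equation}
The three roots are distinct, and $\operatorname{Re}\lambda_\pm\ge\omega_0$ for $\mu\ge\mu_1$ because $\varrho$ is increasing. We shall use the following consequence several times.
\begin{equation}\label{eq:ode}
\parbox{0.85\textwidth}{If $y\in C^1[0,\infty)$ is bounded, $-\delta y'''+y''+\mu_jy=0$ in the sense of distributions on $(0,\infty)$, and $y(0)=y'(0)=0$, then $y=0$.}
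\end{equation}
Indeed, boundedness excludes the mode $e^{\varrho t}$, and the initial values exclude the other two.

\begin{lem}\label{lem:factors}
There are commuting operators $R,\Lambda_+,\Lambda_-$ with domain $X_1$ which act on the $j$-th component as multiplication by $\varrho(\mu_j),\lambda_+(\mu_j),\lambda_-(\mu_j)$. These operators and $\Lambda_--\Lambda_+$ are isomorphisms from $X_{m+1}$ onto $X_m$. For $0\le\omega<\omega_0$, the operators $R+\omega$ and $\Lambda_\pm-\omega$ are invertible and have a bounded $H^\infty$-calculus of angle less than $\pi/2$.
\end{lem}

\begin{proof}
With $z=\mu^{1/3}\nu$ and $\tau=\mu^{-1/3}$, the roots of \eqref{eq:symbol} correspond to those of $\delta\nu^3-\tau\nu^2-1$. These are simple for all $\tau$ in the compact interval $[0,\mu_1^{-1/3}]$. Hence they are holomorphic functions of $\tau$ in a complex neighbourhood of this interval.

Consequently $\varrho$ and $\lambda_\pm$ extend holomorphically to
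\[
 \Sigma=\{\mu_1-\eps+z:|\arg z|<\eps\}
\]
if $\eps$ is small. On $\Sigma$ the moduli of $\varrho$, $\lambda_\pm$ and $\lambda_--\lambda_+$ are comparable to $|\mu|^{1/3}$. As $|\mu|\to\infty$ we have $\varrho\sim(\mu/\delta)^{1/3}$ and $\lambda_\pm\sim e^{\pm i\pi/3}(\mu/\delta)^{1/3}$. After decreasing $\eps$, the functions $\varrho+\omega$ and $\lambda_\pm-\omega$ therefore map $\Sigma$ into a sector of half-angle less than $\pi/2$ and stay away from zero.

Define $R=\varrho(A)$ and $\Lambda_\pm=\lambda_\pm(A)$. The assertions follow from the $H^\infty$-calculus of $A-\mu_1+\eps$ and the composition rule \cite[Section 2.4]{Haa06}.
\end{proof}

By \eqref{eq:symbol} we have $\cL=(R-\del_t)\cM$ on $\E^3_p$, where
\[
 \cM:=\delta(\del_t+\Lambda_+)(\del_t+\Lambda_-).
\]

\begin{thm}\label{thm:MR}
Let $1<p<\infty$ and $0\le\omega<\omega_0$.
\begin{enumerate}
\item[(a)] The map $(\cL,\tr):\E^3_{p,\omega}\to L_{p,\omega}\times Y_p$ is an isomorphism.
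\item[(b)] For each $g\in L_{p,\omega}$ there is a unique $\varphi\in\E^2_{p,\omega}$ with $\tr\varphi=0$ and
\[
 -\delta\varphi_j'''+\varphi_j''+\mu_j\varphi_j=g_j'\quad\text{in }\mathcal D'(0,\infty)\text{ for all }j .
\]
The operator $\cK g:=\varphi_t$ is bounded from $L_{p,\omega}$ to $\E^1_{p,\omega}$. Its realizations for different $p$ and $\omega$ are consistent.
\end{enumerate}
\end{thm}

\begin{proof}
Injectivity in (a), and uniqueness and consistency in (b), follow from \eqref{eq:ode}. It remains to construct the solutions.

{\bf Step 1:} We apply maximal regularity of $R+\omega$ on the whole line and reverse time. This shows that
\[
 \mathcal Gg(t):=\int_t^\infty e^{-(s-t)R}g(s)\,ds
\]
defines a bounded operator from $L_{p,\omega}$ to $\E^1_{p,\omega}$, with $(R-\del_t)\mathcal Gg=g$.

{\bf Step 2:} To solve $\cM\psi=h$ with $\tr\psi=(\psi_0,\psi_1)$, let $v_\pm$ be the solutions of
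\[
 (\del_t+\Lambda_\pm)v_\pm=h/\delta,\qquad v_\pm(0)=\psi_1+\Lambda_\mp\psi_0 .
\]
Set $\psi=(\Lambda_--\Lambda_+)^{-1}(v_+-v_-)$. Then $\psi_t+\Lambda_-\psi=v_+$, so $\psi$ solves the problem.

If $h\in L_{p,\omega}$ and the initial values vanish, then $v_\pm\in\E^1_{p,\omega}$, and hence $\psi\in\E^2_{p,\omega}$.

Now let $h\in\E^1_{p,\omega}$ and $(\psi_0,\psi_1)\in Y_p$. Maximal regularity for $A^{1/3}v_\pm$ gives
\[
 v_\pm\in W^1_{p,\omega}(\R_+;X_1)\cap L_{p,\omega}(\R_+;X_2).
\]
Thus $\psi\in W^1_{p,\omega}(\R_+;X_2)\cap L_{p,\omega}(\R_+;X_3)$ and $\psi_t\in W^1_{p,\omega}(\R_+;X_1)$. The identity
\[
 \psi_{tt}=h/\delta-(\Lambda_++\Lambda_-)\psi_t-\Lambda_+\Lambda_-\psi
\]
then gives $\psi\in\E^3_{p,\omega}$. All these maps are bounded.

{\bf Step 3:} To solve $\cL\psi=f$ in (a), take $h=\mathcal Gf$ in Step 2. For (b), take zero initial values and $h=R\mathcal Gg-g\in L_{p,\omega}$. Its components satisfy $(\varrho(\mu_j)-\del_t)h_j=g_j'$, as required.
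\end{proof}

The identity $\cM\psi(0)=\int_0^\infty e^{-sR}\cL\psi(s)\,ds$ shows how the condition at infinity selects the missing initial value $\psi_{tt}(0)$.

\section{Global solvability of the nonlinear problem}

From now on $p>\max\{2,Q/2\}$, $0<\omega<\omega_0$, and the data satisfy \eqref{eq:data}. By \eqref{eq:emb}, every $\psi\in\E^3_{p,\omega}$ satisfies $\psi,\psi_t\in L_{\infty,\omega}$. Let $\psi^*\in\E^3_{p,\omega}$ be the solution of the linear problem
\begin{equation}\label{eq:lin}
 \cL\psi^*=f,\qquad\tr\psi^*=(\psi_0,\psi_1).
\end{equation}
The following theorem contains part (i) of Theorem \ref{thm:general}.

\begin{thm}\label{thm:weak}
If $n\le3$, then \eqref{eq:P} has a weak solution. If $n\le2$, it has a weak solution with $\psi_t\in L_4$.
\end{thm}

\begin{proof}
{\bf Step 1:} We remove the initial data. For $0<\eps\le1$ choose a smooth function $\chi:\R_+\to[0,1]$ which equals $1$ near $0$, vanishes for $t\ge\eps$, and satisfies $t|\chi'(t)|\le\eps$. This is possible because $1/t$ is not integrable at $0$. The function $g=\chi\psi^*$ satisfies
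\[
 \|tg_t\|_\infty\le\eps(\|\psi^*\|_\infty+\|\psi^*_t\|_\infty).
\]
We fix $\eps$ so that
\begin{equation}\label{eq:hopf}
 8k\|tg_t\|_\infty\le\delta .
\end{equation}
For $\varphi=\psi-g$ the problem becomes
\[
 \cL\varphi=kN(\varphi)_t+F,\qquad\tr\varphi=0,
\]
where
\[
 N(\varphi)=\varphi_t^2+2g_t\varphi_t,\qquad F=f+k(g_t^2)_t-\cL g .
\]
Since $p>2$ and $\omega>0$, we have $(1+t)F\in L_2$. Below, $C$ may depend on $g$ and $F$, but not on the approximation parameters $m$, $T$ and $\sigma$.

{\bf Step 2:} Let $P_m$ be the orthogonal projection onto $V_m=\operatorname{span}\{e_1,\dots,e_m\}$. For $T\ge2$ and $\sigma\in[0,1]$ we consider the following problem for $\varphi\in W^3_2(0,T;V_m)$:
\begin{equation}\label{eq:gal}
 \cL\varphi=\sigma P_m\big(kN(\varphi)_t+F\big),\qquad\varphi(0)=\varphi_t(0)=\varphi_t(T)=0 .
\end{equation}
In Steps 2 and 3 the norms of $\varphi$ are taken over its interval of definition. If $\zeta\in W^1_2(0,T;V_m)$ and $\zeta(0)=0$, integration by parts gives
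\begin{equation}\label{eq:test}
\begin{split}
 \int_0^T(A\varphi|\zeta)\,dt={}&\int_0^T\big(\varphi_t-\delta\varphi_{tt}-\sigma kN(\varphi)\,\big|\,\zeta_t\big)\,dt\\
 &+\sigma\int_0^T(F|\zeta)\,dt+\delta(\varphi_{tt}(T)|\zeta(T)).
\end{split}
\end{equation}
Take $\zeta=\varphi_t$. The integrals of $\varphi_t\varphi_{tt}$ and of $\varphi_t^2\varphi_{tt}$ vanish, because $\varphi_t=0$ at both ends. With Hardy's inequality $\|\varphi_t/t\|_2\le2\|\varphi_{tt}\|_2$ we get
\[
 \delta\|\varphi_{tt}\|_2^2+\tfrac12|A^{1/2}\varphi(T)|_2^2
 \le4k\|tg_t\|_\infty\|\varphi_{tt}\|_2^2+2\sigma\|tF\|_2\|\varphi_{tt}\|_2 .
\]
By \eqref{eq:hopf},
\begin{equation}\label{eq:energy}
 \|\varphi_{tt}\|_2+|A^{1/2}\varphi(T)|_2\le C .
\end{equation}

For $\sigma=0$ the same computation gives $\varphi=0$. So the linear two-point problem in \eqref{eq:gal} is uniquely solvable for every right-hand side in $L_2(0,T;V_m)$. The map $\varphi\mapsto P_m(kN(\varphi)_t+F)$ is continuous from $W^2_2(0,T;V_m)$ to $L_2(0,T;V_m)$ and is bounded on bounded sets. Hence \eqref{eq:gal} takes the form $\varphi=\sigma\Phi(\varphi)$ with a compact continuous map $\Phi$ on $W^2_2(0,T;V_m)$. By \eqref{eq:energy} and the Leray--Schauder principle, there is a solution for $\sigma=1$.

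{\bf Step 3:} We bound $K:=\|A^{1/10}\varphi\|_2$, which dominates $\|\varphi\|_2$. By \eqref{eq:energy} and the boundary conditions,
\[
 \|\varphi_t\|_2^2\le\|\varphi\|_2\|\varphi_{tt}\|_2\le CK,\qquad
 \sup_t|\varphi_t(t)|_2^2\le2\|\varphi_t\|_2\|\varphi_{tt}\|_2\le CK^{1/2}.
\]
For $n\le3$ the operator $A^{-4/5}$ is bounded from $L_2(\Omega)$ to $L_\infty(\Omega)$. Therefore
\[
 \Big|\int_0^T(\varphi_t^2|A^{-4/5}\varphi_t)\,dt\Big|\le C\|\varphi_t\|_2^2\,\sup_t|\varphi_t(t)|_2\le CK^{5/4}.
\]
Take $\zeta=A^{-4/5}\varphi$ in \eqref{eq:test}. The integral containing $\varphi_{tt}$ vanishes. The remaining integrals on the right are bounded by $C\|\varphi_t\|_2^2+C\|\varphi\|_2\le CK$. Thus
\begin{equation}\label{eq:K}
 K^2\le C(K+K^{5/4})+\delta\big|(\varphi_{tt}(T)|A^{-4/5}\varphi(T))\big| .
\end{equation}

We first keep $m$ fixed. By \eqref{eq:energy} and $\varphi_t(T)=0$, the function $\varphi$ is bounded in $W^2_2(T-1,T;V_m)$ independently of $T$. The differential equation then bounds it in $W^3_2(T-1,T;V_m)$. So the last term in \eqref{eq:K}, and hence $K$, is bounded independently of $T$. Using the equation once more, we obtain a bound in $W^3_2(0,T;V_m)$ that is independent of $T$.

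Along a sequence $T\to\infty$ the solutions therefore converge in $W^2_2$ on bounded intervals to a function $\varphi^m\in W^3_2(\R_+;V_m)$. It satisfies
\[
 \cL\varphi^m=P_m\big(kN(\varphi^m)_t+F\big),\qquad\tr\varphi^m=0,\qquad\|\varphi^m_{tt}\|_2\le C .
\]
For $\varphi^m$, the identity \eqref{eq:test} holds with $T=\infty$ and without boundary term. Hence \eqref{eq:K} holds without its last term, and we obtain
\begin{equation}\label{eq:unif}
 \|\varphi^m\|_{W^2_2(\R_+;L_2(\Omega))}+\|A^{1/10}\varphi^m\|_2\le C\quad\text{for all }m .
\end{equation}

{\bf Step 4:} By \eqref{eq:unif} and the Aubin--Lions lemma, a subsequence of $(\varphi^m)$ converges weakly in $W^2_2(\R_+;L_2(\Omega))$, and strongly in $L_2((0,T)\times\Omega)$ for every $T$. Call the limit $\varphi$. By interpolation, $\varphi^m_t\to\varphi_t$ in $L_2((0,T)\times\Omega)$. Hence $N(\varphi^m)\to N(\varphi)$ in $L_1((0,T)\times\Omega)$.

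It follows that $\psi=g+\varphi$ has the right initial values and satisfies \eqref{eq:weak} for test functions with values in some $V_l$. For a general test function $\zeta$, the functions $P_l\zeta$ and $P_l\zeta_t$ converge, uniformly in $t$, in $W^2_2(\Omega)\hookrightarrow L_\infty(\Omega)$. So $\psi$ is a weak solution.

{\bf Step 5:} Let $n\le2$. Since $\varphi^m(0)=0$, the odd extension $\phi$ of $\varphi^m$ belongs to $W^2_2(\R;V_m)$. Let $|D|$ be the Fourier multiplier in time with symbol $|\tau|$, and put $\zeta=|D|\phi$. This function is odd and lies in $W^1_2(\R;V_m)$, so $\zeta(0)=0$. By Plancherel's theorem and symmetry,
\[
 \|\zeta\|_2=\|\varphi^m_t\|_2,\qquad\|\zeta_t\|_2=\|\varphi^m_{tt}\|_2,
\]
and, with the unitary Fourier transform,
\[
 M^2:=\int_0^\infty(A\varphi^m|\zeta)\,dt=\frac12\sum_j\int_\R|\tau|\,\mu_j|\hat\phi_j(\tau)|^2\,d\tau .
\]
Inserting $\zeta$ into \eqref{eq:test} and using \eqref{eq:unif}, we find
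\begin{equation}\label{eq:M}
 M^2\le C\big(1+\|N(\varphi^m)\|_2\big)\le C\big(1+\|\varphi^m_t\|_4^2\big).
\end{equation}
On the other hand, $D(A^{1/4})\hookrightarrow L_4(\Omega)$ for $n\le2$, where $A$ acts in $L_2(\Omega)$. Also $\dot H^{1/4}(\R)\hookrightarrow L_4(\R)$ for functions with values in a Hilbert space. These embeddings and the Cauchy--Schwarz inequality give
\[
 \|\varphi^m_t\|_4^2\le C\sum_j\int_\R|\tau|^{5/2}\mu_j^{1/2}|\hat\phi_j(\tau)|^2\,d\tau\le C\|\varphi^m_{tt}\|_2\,M\le CM .
\]
Together with \eqref{eq:M} this yields $M^2\le C(1+M)$. So $\varphi^m_t$ is bounded in $L_4$, and $\psi_t\in L_4$.
\end{proof}

We turn to uniqueness. As $p>2$ and $\omega>0$, every element of $\E^3_{p,\omega}$ belongs to
\[
 \mathbb W:=\{v\in W^2_2(\R_+;L_2(\Omega))\cap W^1_2(\R_+;H^1_0(\Omega)):v_t\in L_\infty\}.
\]

\begin{lem}\label{lem:unique}
Let $\psi\in\E^3_{p,\omega}$ solve \eqref{eq:P}. Suppose that $\bar\psi\in\mathbb W$ has the same initial values, that $8k\|t\bar\psi_t\|_\infty\le\delta$, and that
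\[
 \cL\bar\psi=k(\bar\psi_t^2)_t+f-\delta h_t
\]
in the sense of distributions for some $h\in L_2$. Then $\|\psi_{tt}-\bar\psi_{tt}\|_2\le2\|h\|_2$.
\end{lem}

\begin{proof}
The difference $\varphi=\psi-\bar\psi\in\mathbb W$ satisfies $\tr\varphi=0$ and
\[
 A\varphi=\big(\delta\varphi_{tt}-\varphi_t+k\varphi_t^2+2k\bar\psi_t\varphi_t+\delta h\big)_t .
\]
The bracket lies in $L_2$. The function $\varphi_t$ lies in $W^1_2(\R_+;L_2(\Omega))\cap L_2(\R_+;H^1_0(\Omega))$ and vanishes at $t=0$, so it is an admissible test function by density. The terms $\nabla\varphi\cdot\nabla\varphi_t$, $\varphi_t\varphi_{tt}$ and $\varphi_t^2\varphi_{tt}$ integrate to zero. By Hardy's inequality,
\[
 \delta\|\varphi_{tt}\|_2^2=-\iint(2k\bar\psi_t\varphi_t+\delta h)\varphi_{tt}\le\frac\delta2\|\varphi_{tt}\|_2^2+\delta\|h\|_2\|\varphi_{tt}\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(iii)]
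For $\psi\in\E^3_{p,\omega}$ we have $\psi_t\in L_\infty$ and $\psi_{tt}\in L_{p,\omega}$. Hence
\[
 H(\psi)=\big(\cL\psi-2k\psi_t\psi_{tt},\tr\psi\big)
\]
is a continuous polynomial map from $\E^3_{p,\omega}$ to $L_{p,\omega}\times Y_p$. We have $H(0)=0$, and $H'(0)$ is an isomorphism by Theorem \ref{thm:MR}(a). The inverse function theorem gives an analytic local inverse.

For small data the resulting solution $\bar\psi$ is small in $\E^3_{p,\omega}$, so $8k\|t\bar\psi_t\|_\infty\le\delta$. If $\psi\in\E^3_{p,\omega}$ is any other solution, Lemma \ref{lem:unique} with $h=0$ gives $\psi_{tt}=\bar\psi_{tt}$. Since the initial values agree, $\psi=\bar\psi$.
\end{proof}

The lemma also compares the two Westervelt equations. Let $f=0$, and let $\bar\psi\in\mathbb W$ be a solution of \eqref{eq:damped} with $\Delta\bar\psi\in L_2$, with the same initial values as $\psi$, and with $8k\|t\bar\psi_t\|_\infty\le\delta$. Then the lemma applies with $h=\bar\psi_{tt}-c^2\Delta\bar\psi$, and
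\begin{equation}\label{eq:compare}
 \|\psi_{tt}-\bar\psi_{tt}\|_2\le2\,\|b\Delta\bar\psi_t+k(\bar\psi_t^2)_t\|_2 .
\end{equation}

\section{Regularity and exponential decay}

Let $\psi$ be a weak solution with $u:=\psi_t\in L_Q$, and put $u^*=\psi^*_t$ with $\psi^*$ from \eqref{eq:lin}. Then $u^*\in L_{p,\omega}\cap L_{\infty,\omega}$, and in particular $u^*\in L_Q$.

Since $Q>2$, Theorem \ref{thm:MR}(b) applies to $u^2\in L_{Q/2}$ with weight zero. Let $\varphi$ be the corresponding solution. We test \eqref{eq:weak} with functions $\eta(t)e_j(x)$. This shows that the components of $\psi-\psi^*-k\varphi$ satisfy the hypotheses of \eqref{eq:ode}, so they vanish. Hence
\begin{equation}\label{eq:fix}
 u=u^*+k\cK(u^2).
\end{equation}

We first improve the integrability of $u$ and gain the exponential weight. Fix a finite $s\ge\max\{p,Q\}$ and define $r$ by $1/r=1/s+1/Q$, so that $1<r<Q$. Write $u=u'+u''$, where $u''$ is bounded and vanishes for large $t$, and $\|u'\|_Q$ is as small as we wish. By H\"older's inequality, Theorem \ref{thm:MR}(b) and \eqref{eq:emb},
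\[
 \|\cK(u'v)\|_Q\le C\|u'\|_Q\|v\|_Q,\qquad
 \|\cK(u'v)\|_{L_{s,\omega}}\le C\|u'\|_Q\|v\|_{L_{s,\omega}} .
\]
We choose the splitting so that $v\mapsto k\cK(u'v)$ has norm at most $1/2$ in both spaces. Now \eqref{eq:fix} reads
\[
 u-k\cK(u'u)=u^*+k\cK(u''u).
\]
The product $u''u$ lies in $L_Q$ and is supported in a bounded set. So it lies in $L_{Q/2}\cap L_{r,\omega}$, and the right-hand side belongs to $L_Q\cap L_{s,\omega}$. The Neumann series converges in this intersection. Its sum is the only solution in $L_Q$, and therefore equals $u$. Thus $u\in L_{s,\omega}$ for all large finite $s$.

It follows that $u^2\in L_{s,\omega}$ for some $s>Q$. Hence $\cK(u^2)\in\E^1_{s,\omega}\hookrightarrow L_{\infty,\omega}$, and $u\in L_{\infty,\omega}$ by \eqref{eq:fix}. This implies $u^2\in L_{p,\omega}$, and another application of \eqref{eq:fix} gives $u_t\in L_{p,\omega}$. Consequently $(u^2)_t=2uu_t\in L_{p,\omega}$.

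By Theorem \ref{thm:MR}(a), the linear problem with right-hand side $f+k(u^2)_t$ and initial values $(\psi_0,\psi_1)$ has a solution in $\E^3_{p,\omega}$. It coincides with $\psi$ by \eqref{eq:ode}. So $\psi$ solves \eqref{eq:P} in the class \eqref{eq:class}.

Now let $f=0$. We claim that $\del_t^m\psi\in\E^3_{p,\omega}$ on $(\eps,\infty)$ for all $m\ge0$ and $\eps>0$. Assume this for all orders up to $m$. By \eqref{eq:emb} and $p>Q/2$, on each interval $(\eps,\infty)$ we have
\[
 \del_t^iu\in L_{\infty,\omega}\ \ (i\le m),\qquad
 \del_t^{m+1}u\in L_{2p,\omega},\qquad
 \del_t^iu\in L_{p,\omega}\ \ (i\le m+2).
\]
Leibniz' rule then gives $\del_t^i(u^2)\in L_{p,\omega}$ for $i\le m+2$.

Let $\eta$ be a smooth function which vanishes near $t=0$ and equals $1$ for $t\ge\eps$, and put $w=\eta\,\del_t^m\psi$. Then $w\in\E^3_{p,\omega}$ and $\cL w\in W^1_{p,\omega}(\R_+;L_p(\Omega))$. For small increments, the difference quotients of $w$ in time have zero traces. By Theorem \ref{thm:MR}(a) they are bounded in $\E^3_{p,\omega}$. Hence $w_t\in\E^3_{p,\omega}$, which proves the claim.

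Finally we use the elliptic equation
\[
 A\psi=\delta\psi_{ttt}-\psi_{tt}+k(\psi_t^2)_t .
\]
Since $2p>n$, the spaces $W^{2l}_p(\Omega)$ with $l\ge1$ are algebras. If all time derivatives of $\psi$ lie in $L_{p,\omega}(\eps,\infty;W^{2l}_p(\Omega))$, then the same holds for the right-hand side. Elliptic regularity then replaces $l$ by $l+1$. By induction and Sobolev's embedding, $\psi$ is smooth on $(0,\infty)\times\overline\Omega$ and each of its derivatives is $O(e^{-\omega t})$. This proves Theorem \ref{thm:general}(ii).

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\le2$ we have $2<Q\le4$, so $p>2$ implies $p>Q/2$. Theorem \ref{thm:weak} provides a weak solution with $\psi_t\in L_2\cap L_4\subset L_Q$. By Theorem \ref{thm:general}(ii) it has all the stated properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM13} A.~R. Aliev and N.~L. Muradova, Third-order operator-differential equations with discontinuous coefficients and operators in the boundary conditions, \emph{Electron. J. Differential Equations} 2013, No.~219.

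\bibitem{BW26} T. Boudjeriou and M. Winkler, Global smooth behavior in Kuznetsov and Westervelt type viscous wave equations: A unifying approach covering $W^{1,q}$-small initial data, arXiv:2609.02795.

\bibitem{BK79} H. Brezis and T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, \emph{J. Math. Pures Appl.} 58 (1979), 137--151.

\bibitem{Cat59} L. Cattabriga, Un problema al contorno per una equazione parabolica di ordine dispari, \emph{Ann. Scuola Norm. Sup. Pisa} 13 (1959), 163--203.

\bibitem{DL76} V.~N. Diesperov and L.~A. Lomakin, Asymptotic properties of the solution of a certain boundary value problem for the viscous transonic equation, \emph{USSR Comput. Math. Math. Phys.} 16:2 (1976), 184--196.

\bibitem{Dir38} P.~A.~M. Dirac, Classical theory of radiating electrons, \emph{Proc. Roy. Soc. London A} 167 (1938), 148--169.

\bibitem{DV87} G. Dore and A. Venni, On the closedness of the sum of two closed operators, \emph{Math. Z.} 196 (1987), 189--201.

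\bibitem{DR96} X.~T. Duong and D.~W. Robinson, Semigroup kernels, Poisson bounds, and holomorphic functional calculus, \emph{J. Funct. Anal.} 142 (1996), 89--128.

\bibitem{Ger79} C. Gerhardt, Stationary solutions to the Navier--Stokes equations in dimension four, \emph{Math. Z.} 165 (1979), 193--197.

\bibitem{Gla10} S.~N. Glazatov, On the solvability of a spatially periodic problem for the nonstationary VT-equation of transonic gas dynamics (Russian), \emph{Sibirsk. Mat. Zh.} 51:2 (2010).

\bibitem{Gri69} P. Grisvard, \'Equations diff\'erentielles abstraites, \emph{Ann. Sci. \'Ecole Norm. Sup.} 2 (1969), 311--395.

\bibitem{Haa06} M. Haase, \emph{The Functional Calculus for Sectorial Operators}, Birkh\"auser, 2006.

\bibitem{HS62} J.~K. Hale and A.~P. Stokes, Some physical solutions of Dirac-type equations, \emph{J. Math. Phys.} 3 (1962), 70--74.

\bibitem{HB98} M.~F. Hamilton and D.~T. Blackstock (eds.), \emph{Nonlinear Acoustics}, Academic Press, 1998.

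\bibitem{Hop41} E. Hopf, Ein allgemeiner Endlichkeitssatz der Hydrodynamik, \emph{Math. Ann.} 117 (1941), 764--775.

\bibitem{Kal25} B. Kaltenbacher, Forward and inverse problems in nonlinear acoustics, arXiv:2502.08194.

\bibitem{KL09} B. Kaltenbacher and I. Lasiecka, Global existence and exponential decay rates for the Westervelt equation, \emph{Discrete Contin. Dyn. Syst. Ser. S} 2 (2009), 503--523.

\bibitem{KLM11} B. Kaltenbacher, I. Lasiecka and R. Marchand, Wellposedness and exponential decay rates for the Moore--Gibson--Thompson equation arising in high intensity ultrasound, \emph{Control Cybernet.} 40 (2011), 971--988.

\bibitem{Lar91a} N.~A. Lar'kin, On solvability of stationary transonic equations in the unbounded domain, \emph{Math. USSR-Sb.} 70 (1991), 31--45.

\bibitem{Lar91b} N.~A. Lar'kin, \emph{Smooth Solutions of the Equations of Transonic Gas Dynamics} (Russian), Nauka, Novosibirsk, 1991.

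\bibitem{MW11} S. Meyer and M. Wilke, Optimal regularity and long-time behavior of solutions for the Westervelt equation, \emph{Appl. Math. Optim.} 64 (2011), 257--271.

\bibitem{PS16} J. Pr\"uss and G. Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

\bibitem{Sic63} M. Sichel, Structure of weak non-Hugoniot shocks, \emph{Phys. Fluids} 6 (1963), 653--662.

\bibitem{Spo00} H. Spohn, The critical manifold of the Lorentz--Dirac equation, \emph{Europhys. Lett.} 50 (2000), 287--292.

\end{thebibliography}

\end{document}
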